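# Efficient Parameter Estimation for Partially Observed Affine and Polynomial Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallsen and Richert proved that the Gaussian quasi-likelihood estimator of a partially observed polynomial state space model is weakly consistent and asymptotically normal. Its asymptotic covariance is in general not optimal. We construct an estimator from closed-form moments which is strongly consistent and asymptotically normal without any irreducibility assumption. In models of order at least four, its covariance never exceeds theirs. If the transition densities are positive and differentiable in quadratic mean, we show that the observations are locally asymptotically normal. This requires neither a compact state space nor a rate of filter stability. If, moreover, the model is polynomial of every order and the observations have an exponential moment, our estimator attains the Hájek–Le Cam bound. All conditions are verified for the Heston model with latent variance.

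*Key words:* polynomial processes, affine processes, hidden Markov models, local asymptotic normality, efficiency, method of moments

*MSC (2020) subject classification:* 62M05, 62F12

## 1 Introduction

A Markov process is called polynomial if its transition operator maps polynomials to polynomials of at most the same degree. The class contains the affine processes with finite moments, and all its joint moments can be computed by linear algebra [6]. In financial applications some coordinates, such as a stochastic variance, are usually hidden. The likelihood is then intractable, whereas the moments remain explicit.

Kallsen and Richert [18] exploit this by maximising the likelihood of a Gaussian model with the same first two moments. Their Theorems 3.3 and 3.4 show that this quasi-maximum likelihood (QML) estimator is weakly consistent and asymptotically normal, with covariance $V_\vartheta=W(\vartheta)^{-1}U_\vartheta W(\vartheta)^{-1}$. They assume bounded moments of order $4+\delta$ and mutually equivalent transition measures. Norlyk [23] has since developed QML theory for strongly mixing series.

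The price of QML is a loss of precision. For the Heston model, the particle approximations in [18, Section 4.1] indicate standard deviations two to six times the Cramér–Rao bound. It is suggested there that higher powers of the observations should narrow the gap. Within the QML method they can also widen it, as Example 4.2 below shows.

The aim of this paper is to close the gap. We determine the optimal asymptotic covariance $I(\vartheta)^{-1}$ and construct an explicit estimator with covariance $V^*_\vartheta$ such that

$$I(\vartheta)^{-1}=V^*_\vartheta\le V_\vartheta .$$

The inequality holds for models of order at least four. The equality holds for regular models of infinite order whose observations have an exponential moment.

Our estimator is a generalised method of moments (GMM) estimator [15], with a ridge term as in Carrasco and Florens [3]. The idea that sufficiently many moments yield efficiency is well established, notably in the simulation-based method of Gallant and Long [10]. Carrasco and Florens [4] show that GMM matches maximum likelihood exactly when the true score lies in the closed span of the moment conditions. For a partially observed process, that score involves the nonlinear filter and the entire past. The difficulty is to verify the spanning property, and to prove local asymptotic normality (LAN), without which the usual efficiency bound is unavailable.

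LAN for hidden Markov models with finitely many hidden states is due to Bickel and Ritov [1]. The likelihood theory of Jensen and Petersen [17] and of Douc, Moulines and Rydén [9] requires uniform bounds on the hidden transition density, which in practice means compactness. Douc [8] records the non-compact extension as an open question. Recent work treats a linear Gaussian model [11], finitely many regimes under high-frequency sampling [5], and latent Markov models with regularity conditions imposed on the filtered likelihood [16]. We know of no LAN result covering the Heston model at a fixed sampling interval.

Our LAN theorem makes assumptions only on the underlying chain. As in Le Cam and Yang [19], we write the observed likelihood ratio as a conditional expectation of the complete one. We then need a qualitative form of conditional mixing, in the spirit of Tong and van Handel [27]. We prove it directly by exchanging segments of two conditionally independent paths, a device adapted from Sheffield's cluster swapping [26].

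Section 2 introduces the model and the estimator. Section 3 states the main results, and Section 4 contains examples. The proofs are collected in Section 5, and two analytic tools in the Appendix.

### Notation

We write $|\cdot|$ for the Euclidean and spectral norms and $\|\cdot\|_q$ for $L^q$-norms. Symmetric matrices are compared in the Loewner order. The finite-dimensional space of polynomial functions of degree at most $q$ on a set $E$ is $\mathscr P_q(E)$. Constants $C<\infty$ and $\gamma\in(0,1)$ may change from line to line.

## 2 The setup

### 2.1 Polynomial state space models

Let $E\subset\mathbb R^d$ be closed, and let $\Theta\subset\mathbb R^k$ be compact and convex with non-empty interior. Under $\mathbb P_\theta$, the process $X=(X(t))_{t\in\mathbb N}$ is an $E$-valued Markov chain with kernel $P_\theta$ and arbitrary initial law $\nu_\theta$. We write $\mathbb P_{\theta,x}$ if it starts at $x$, and $(\mathscr F_t)$ for its natural filtration.

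Only a subvector $Y(t)=HX(t)$ is observed. We set $\mathscr Y_t=\sigma(Y(0),\dots,Y(t))$ and denote the true parameter by $\vartheta$. We fix an order $p\in\{2,4,6,\dots\}\cup\{\infty\}$ and impose the following two assumptions throughout.

**Assumption A.** For every integer $q\le p$, the kernel $P_\theta$ maps $\mathscr P_q(E)$ into itself, and this linear map is twice continuously differentiable in $\theta$.

**Assumption B.** For every $\theta$ and every polynomial $f$ of degree at most $p$, the functions $P_\theta^tf$ converge pointwise to a constant. If $p<\infty$, each $P_\theta$ is also weakly Feller.

In the notation of [18], the convergence in Assumption B holds if the moment matrices $A^\theta_{\otimes q}$ have spectral radius below one. No density, irreducibility or moment beyond order $p$ is required. For instance, Ornstein–Uhlenbeck processes driven by subordinators are allowed, although their transition measures have different supports.

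A *test polynomial* is a polynomial $f(y_0,\dots,y_\ell)$ of degree at most $p/2$, where $\ell$ is arbitrary. We abbreviate $f(s)=f(Y(s),\dots,Y(s+\ell))$, and likewise for polynomials in $X$. Define

$$M_\theta(f)=\lim_{s\to\infty}\mathbb E_{\theta,x}f(s),\qquad \xi^\theta_n(f)=\frac1{\sqrt n}\sum_{s=0}^{n-1}\big(f(s)-M_\theta(f)\big),$$

$$\langle f,f'\rangle_\theta=\lim_{n\to\infty}\mathbb E_{\theta,x}\big[\xi_n^\theta(f)\xi_n^\theta(f')\big],\qquad \|f\|_\theta^2=\langle f,f\rangle_\theta .$$

Let $Q_\theta$ be the transition operator of the chain $(X(s),\dots,X(s+\ell))_s$. On $\mathscr P_q(E^{\ell+1})$ it is a finite matrix, and $M_\theta$ is its left eigenvector for the eigenvalue one, normalised by $M_\theta(1)=1$.

**Proposition 2.1.** *These limits exist, do not depend on $x$, and are $C^2$ in $\theta$. If the polynomials $g,g'$ solve $g-Q_\theta g=f-M_\theta(f)$ and $g'-Q_\theta g'=f'-M_\theta(f')$ and have degree at most $p/2$, then*

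$$\langle f,f'\rangle_\theta=M_\theta\big(gg'-Q_\theta g\,Q_\theta g'\big).\tag{2.1}$$

*If $f,f'$ have degree at most $j$, there is $K<\infty$ such that, for all $\theta,x,s,n$,*

$$\mathbb E_{\theta,x}f(s)^2+\sqrt n\,\big|\mathbb E_{\theta,x}\xi^\theta_n(f)\big|+\sqrt n\,\big|\mathbb E_{\theta,x}[\xi^\theta_n(f)\xi^\theta_n(f')]-\langle f,f'\rangle_\theta\big|\le K(1+|x|)^{2j}.\tag{2.2}$$

We need identifiability only from all available moments, rather than from the first two.

**Assumption C.** If $\theta\ne\theta'$, then $M_\theta(f)\neq M_{\theta'}(f)$ for some test polynomial $f$.

We call $\vartheta\in\operatorname{int}\Theta$ *non-degenerate* if the gradients $\nabla M_\vartheta(f)$ of the test polynomials span $\mathbb R^k$.

### 2.2 Estimation from polynomial moments

Enumerate the non-constant monomials among the test polynomials as $\varphi_1,\varphi_2,\dots$, in such a way that $\varphi_j$ has degree at most $j$ and involves only $y_0,\dots,y_j$. Choose constants $K_j\ge1$ which, for all $i\le j$, can serve in (2.2) for the pair $(\varphi_j,\varphi_i)$ and bound

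$$|M_\theta(\varphi_j)|,\quad|\nabla M_\theta(\varphi_j)|,\quad|\nabla^2M_\theta(\varphi_j)|,\quad|\langle\varphi_i,\varphi_j\rangle_\theta|,\quad|\nabla\langle\varphi_i,\varphi_j\rangle_\theta|$$

on $\Theta$. They do not depend on $\vartheta$ or on the data. Put $\psi_j=\varphi_j/(j!K_j)$.

Take any integers $1\le r=r_t<t$ with $r_t\to\infty$ and $r_t/t\to0$. Set $n=t-r$ and $\varepsilon_t=t^{-1/8}$. Define

$$\hat b_t=\frac1n\sum_{s=0}^{n-1}(\psi_j(s))_{j\le r},\qquad b_t(\theta)=(M_\theta(\psi_j))_{j\le r},\qquad D_t=\nabla b_t\in\mathbb R^{r\times k},$$

$$\Omega_t(\theta)=(\langle\psi_i,\psi_j\rangle_\theta)_{i,j\le r}+\varepsilon_t\,\mathrm{Id},\qquad G_t=D_t^\top\Omega_t^{-1}D_t .$$

**Definition 2.2.** Let $\bar\theta(t)$ be a measurable minimiser of $|\hat b_t-b_t(\theta)|$ over $\Theta$. The *polynomial moment estimator* is

$$\hat\theta(t)=\bar\theta(t)+\big[G_t^{-1}D_t^\top\Omega_t^{-1}(\hat b_t-b_t)\big](\bar\theta(t)).$$

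The correction term is omitted if $G_t(\bar\theta(t))$ is singular or if the correction has norm greater than $t^{-1/4}$.

The estimator requires neither simulation nor filtering.

### 2.3 Regularity of the transition densities

The next assumption is used only for optimality. Its first part is Assumption B(1) of [18], with a general reference measure.

**Assumption D.** We have $\vartheta\in\operatorname{int}\Theta$, and the following hold.

1. There is a $\sigma$-finite measure $\lambda$ with support $E$ such that $P_\theta(x,dx')=q_\theta(x,x')\lambda(dx')$ is equivalent to $\lambda$ for all $x$ and all $\theta$ near $\vartheta$. The kernel $P_\vartheta$ is weakly Feller.
2. Let $\mu$ be the invariant law of $P_\vartheta$. There is $z\in L^2(\mu\otimes P_\vartheta;\mathbb R^k)$ such that, as $u\to0$,
$$\iint\Big(\sqrt{q_{\vartheta+u}}-\sqrt{q_\vartheta}-\tfrac12u^\top z\sqrt{q_\vartheta}\Big)^2d\lambda\,d\mu=o(|u|^2).$$
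3. We have $\nu_\vartheta\ll\lambda$, and $\nu_\theta\to\nu_\vartheta$ in total variation as $\theta\to\vartheta$.

A fixed starting point $x$ is covered by beginning the record at time one, provided that $P_\theta(x,\cdot)$ is continuous in total variation. The existence of $\mu$ is part of the following result.

**Proposition 2.3.** *Under Assumption D(1), the kernel $P_\vartheta$ has a unique invariant law $\mu$. It is equivalent to $\lambda$, integrates all polynomials of degree at most $p$, and satisfies*

$$\int\|P_\vartheta^t(x,\cdot)-\mu\|_{\mathrm{TV}}\,\mu(dx)\le C\gamma^t.\tag{2.3}$$

We write $\mathbb P$ and $\mathbb E$, without subscripts, for the stationary chain with kernel $P_\vartheta$.

## 3 Main results

### 3.1 Consistency and asymptotic normality

**Theorem 3.1.** *Under Assumption C, $\hat\theta(t)\to\vartheta$ holds $\mathbb P_\vartheta$-almost surely for every $\vartheta\in\Theta$.*

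**Theorem 3.2.** *Let Assumption C hold, and let $\vartheta$ be non-degenerate.*

1. *The limit $V^*_\vartheta=\lim_tG_t(\vartheta)^{-1}$ exists, and for all $c\in\mathbb R^k$,*
$$c^\top V^*_\vartheta c=\inf\big\{\|f\|_\vartheta^2:\ f\text{ a test polynomial},\ \nabla M_\vartheta(f)=c\big\}.\tag{3.1}$$
2. *Under $\mathbb P_\vartheta$, we have $\sqrt t\,(\hat\theta(t)-\vartheta)\to\mathcal N(0,V^*_\vartheta)$ in law.*
3. *We have $G_t(\bar\theta(t))^{-1}\to V_\vartheta^*$ in $\mathbb P_\vartheta$-probability.*

The explicit covariance formula of [18] is stated for models of order four. At that order, the new estimator is already at least as precise.

**Proposition 3.3.** *Suppose that the hypotheses of [18, Theorem 3.4] hold with $W(\vartheta)$ invertible, and that Assumption A holds with $p=4$. Then Assumptions B and C hold, $\vartheta$ is non-degenerate, and $V^*_\vartheta\le V_\vartheta$.*

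By (3.1), increasing $p$ can only decrease $V_\vartheta^*$.

### 3.2 Local asymptotic normality

The normalised score of the observations is

$$\Delta_t=\frac1{\sqrt t}\,\mathbb E\Big[\sum_{s=1}^tz(X(s-1),X(s))\,\Big|\,\mathscr Y_t\Big].$$

**Theorem 3.4.** *Under Assumption D, the limit $I(\vartheta)=\lim_t\mathbb E[\Delta_t\Delta_t^\top]$ exists, and $\Delta_t\to\mathcal N(0,I(\vartheta))$ in law under $\mathbb P_\vartheta$. Moreover, whenever $h_t\to h$ in $\mathbb R^k$,*

$$\log\frac{d\mathbb P_{\vartheta+h_t/\sqrt t}|_{\mathscr Y_t}}{d\mathbb P_\vartheta|_{\mathscr Y_t}}=h^\top\Delta_t-\tfrac12h^\top I(\vartheta)h+o_{\mathbb P_\vartheta}(1).$$

**Remark 3.5.** The proof uses the polynomial structure and the Feller property only to obtain (2.3). The theorem therefore holds for every Markov chain on a standard Borel space which satisfies (2.3) and the remaining parts of Assumption D, observed through any Borel map. This includes geometrically mixing hidden Markov models with positive transition and emission densities that are differentiable in quadratic mean.

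### 3.3 Asymptotic efficiency

Suppose that $I(\vartheta)$ is invertible. By Theorem 3.4, the convolution and local asymptotic minimax theorems apply [28, Theorems 3.11.2 and 3.11.5]. The limit law of every regular estimator is a convolution of $\mathcal N(0,I(\vartheta)^{-1})$ with another law. No estimator, regular or not, has local asymptotic minimax risk below that of this normal law.

**Theorem 3.6.** *Let Assumptions C and D hold.*

1. *If $\vartheta$ is non-degenerate, then $I(\vartheta)$ is invertible and $V^*_\vartheta\ge I(\vartheta)^{-1}$.*
2. *Suppose that $p=\infty$ and $\mathbb E\,e^{\eta|Y(0)|}<\infty$ for some $\eta>0$. Then $\vartheta$ is non-degenerate if and only if $I(\vartheta)$ is invertible. In that case*
$$V_\vartheta^*=I(\vartheta)^{-1},\qquad\sqrt t\,(\hat\theta(t)-\vartheta)=I(\vartheta)^{-1}\Delta_t+o_{\mathbb P_\vartheta}(1).$$
*In particular, $\hat\theta(t)$ is regular and asymptotically efficient.*

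Part 2 also expresses the Fisher information as the limit of the explicit matrices $G_t(\vartheta)$.

**Remark 3.7.** The bound $I(\vartheta)^{-1}$ is sharp for finite $p$ as well. If Assumption D holds with invertible information throughout $\operatorname{int}\Theta$, Le Cam's one-step construction [20, Section 6.3] turns any $\sqrt t$-consistent estimator into an efficient one. That construction, however, evaluates the true likelihood. We make no claim about the exact maximum likelihood estimator or about finite-sample performance.

## 4 Examples

### 4.1 The Heston model

As in [18, Section 4.1], consider

$$dv(t)=\kappa(m-v(t))\,dt+\sigma\sqrt{v(t)}\,dW^{(2)}(t),\qquad Y(t)=\int_{t-1}^t\sqrt{v(s)}\,dW^{(1)}(s),$$

where the Brownian motions have correlation $\rho$. Let $X=(v,Y)$ on $E=\mathbb R_+\times\mathbb R$, with $v$ hidden. The parameter $\theta=(\kappa,m,\sigma,\rho)$ ranges over a compact convex set $\Theta\subset(0,\infty)^3\times[-1,1]$.

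**Proposition 4.1.** *Assumptions A, B and C hold with $p=\infty$. Every interior $\vartheta$ is non-degenerate and satisfies the exponential moment condition. It also satisfies Assumption D, both for the stationary start and, after shifting time by one, for a fixed start. Hence $\hat\theta(t)$ is strongly consistent and asymptotically efficient for all four parameters jointly.*

The Feller condition $2\kappa m\ge\sigma^2$ is not needed.

### 4.2 The role of the method and of the assumptions

**Example 4.2 (Higher powers can harm QML).** Let the $Y(t)$ be independent $\mathcal N(\theta,1)$ variables. QML with state $Y$ has asymptotic variance one. With state $(Y,Y^2)$ and $e=Y-\theta$, each observation contributes $-e^2/2-(e^2-1)^2/4$ to the quasi-log-likelihood, up to a constant. The quasi-score is $e^3$, so the variance rises to $15/9$. By contrast, $V_\vartheta^*=1$.

**Example 4.3 (Positivity cannot be replaced by uniform ergodicity).** Let $\epsilon_t\in\{\pm1\}$ have mean $\theta\in[-\frac12,\frac12]$, let $Z_t\sim\mathcal N(\theta,1)$, and let all these variables be independent. Put $X(t)=(\epsilon_t,\epsilon_t\epsilon_{t-1},Z_t)$ and hide the first coordinate. The first two coordinates form a standard example of an unstable filter [24, Example 2.1].

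The chain is polynomial of every order and forgets its start in two steps. Its kernel is differentiable in quadratic mean. At $\vartheta=0$, the observed signs contribute the likelihood ratio $\frac12[\prod(1+\theta\epsilon_s)+\prod(1-\theta\epsilon_s)]$. The full observed likelihood ratio at $\theta=h/\sqrt t$ therefore converges in law to

$$e^{hN_1-h^2}\cosh(hN_2),$$

with independent standard normal $N_1,N_2$. This is not lognormal, so LAN fails.

**Example 4.4 (Moments of all orders do not suffice).** Observe independent copies of $(Z,R)$. Here $Z\sim\mathcal N(\theta,1)$ with $|\theta|\le\frac12$, and $R$ is independent of $Z$ with density $f_0(y)(1+\theta\sin(2\pi\log y))$, where $f_0$ is the standard lognormal density. By Stieltjes' classical computation, the moments of $R$ do not depend on $\theta$.

Thus $V^*_\vartheta$ is the same as in the model where $R$ has density $f_0$, and Theorem 3.6(1) for that model gives $V^*_\vartheta\ge1$. In the original model, however, $I(\vartheta)>1$. Hence the exponential moment cannot simply be dropped from Theorem 3.6(2).

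## 5 Proofs

### 5.1 Proofs for Section 2

*Proof of Proposition 2.1.* Fix an integer $q\le p$. The operator $Q_\theta$ preserves $\mathscr P_q(E^{\ell+1})$ and is $C^2$ in $\theta$. Since $Q_\theta^\ell F$ depends only on the last coordinate, Assumption B shows that $Q_\theta^s$ converges to the rank-one projection $\Pi_\theta F=M_\theta(F)\cdot1$.

Hence one is an algebraically simple eigenvalue, and all other eigenvalues lie in the open unit disc. It follows that $\Pi_\theta$ is $C^2$. By compactness of $\Theta$, we have $|Q_\theta^s-\Pi_\theta|\le C\gamma^s$ uniformly in $\theta$. For $F$ in a bounded subset of $\mathscr P_q(E^{\ell+1})$, this gives

$$|\mathbb E_{\theta,x}F(s)-M_\theta(F)|\le C\gamma^s(1+|x|)^q.\tag{5.1}$$

We use the martingale decomposition of Gordin and Lifšic [13], as is done in [18]. For any polynomial $f$ of degree at most $p$, put $g=(\mathrm{Id}-Q_\theta+\Pi_\theta)^{-1}f$. This polynomial is $C^2$ in $\theta$ and has degree at most that of $f$. It solves $g-Q_\theta g=f-M_\theta(f)$, and solutions are unique up to constants. Therefore

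$$\sum_{s<n}(f(s)-M_\theta(f))=\sum_{s<n}d_f(s)+g(0)-g(n),\qquad d_f(s)=g(s+1)-(Q_\theta g)(s).\tag{5.2}$$

The $d_f(s)$ are martingale differences. For test polynomials,

$$\mathbb E_{\theta,x}[d_f(s)d_{f'}(s)\mid\mathscr F_{s+\ell}]=\Gamma(s),\qquad\Gamma=Q_\theta(gg')-Q_\theta g\,Q_\theta g'.$$

Apply (5.1) to $f$, $f^2$, $g^2$, $g'^2$ and $\Gamma$, and bound the cross terms in (5.2) by Cauchy–Schwarz. This yields (2.2) with $\langle f,f'\rangle_\theta=M_\theta(\Gamma)$. Formula (2.1) and the smoothness follow. ∎

*Proof of Proposition 2.3.* Let $V(x)=1+|x|^2$. Pointwise convergence in $\mathscr P_2(E)$ implies convergence in the norm $\sup|f|/V$. Hence $P_\vartheta^uV\le V/2+M_\vartheta(V)$ for some $u$. The function $\tilde V=\sum_{i<u}P_\vartheta^iV$ satisfies $V\le\tilde V\le CV$ and

$$P_\vartheta\tilde V-\tilde V\le-\tfrac14V+M_\vartheta(V)\mathbf 1_{\{V\le4M_\vartheta(V)\}}.$$

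The chain is $\lambda$-irreducible, aperiodic and weakly Feller, and $\lambda$ has full support. Compact sets are therefore petite [22, Proposition 6.2.8]. The geometric drift theorem [22, Theorem 15.0.1] gives a unique invariant law with $\|P^t_\vartheta(x,\cdot)-\mu\|_{\mathrm{TV}}\le CV(x)\gamma^t$. Its moments are finite by Fatou's lemma, which proves (2.3). Finally, $\mu=\mu P_\vartheta$ is equivalent to $\lambda$. ∎

### 5.2 Proofs for Section 3.1

From now on we write $\xi_n=\xi_n^\vartheta$.

**Lemma 5.1.** *For every test polynomial $f$ and every $x$, we have $\xi_n(f)\to\mathcal N(0,\|f\|_\vartheta^2)$ in law under $\mathbb P_{\vartheta,x}$.*

*Proof.* Take $q=p$ if $p<\infty$, and $q=2\deg f$ otherwise. We first show that $|\cdot|^q$ is uniformly integrable with respect to the measures $\pi_n=n^{-1}\sum_{s<n}P_\vartheta^s(x,\cdot)$. For $p=\infty$ this follows from the boundedness of higher moments.

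For $p<\infty$, the sequence $(\pi_n)$ is tight by (5.1). Let $\pi$ be the limit of a subsequence. It is invariant by the Feller property, and it has a finite $p$th moment by Fatou's lemma. For $F=|\cdot|^p$ we obtain

$$\pi(F)=\lim_u\pi(P_\vartheta^uF)=M_\vartheta(F)=\lim_n\pi_n(F).$$

Weak convergence together with convergence of these integrals gives uniform integrability along the subsequence. Every subsequence has a further subsequence of this kind, so the claim follows.

Consequently, every polynomial $F$ of degree at most $q$ in finitely many consecutive states satisfies

$$\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\sum_{s<n}\mathbb E_{\vartheta,x}\big[|F(s)|;\,|F(s)|>K\big]=0.\tag{5.3}$$

With $F=d_f^2$, this gives the Lindeberg condition for the martingale in (5.2).

For its conditional variances, apply (5.2) to $\Gamma$ with $f'=f$. Truncate $d_\Gamma(s)$ at level $K$ and recentre both parts conditionally. The average of the bounded parts tends to zero in $L^2$. The average of the other parts is small in $L^1$ by (5.3). Hence $n^{-1}\sum_{s<n}\Gamma(s)\to\|f\|_\vartheta^2$ in $L^1$. The martingale central limit theorem [14, Corollary 3.1] completes the proof. ∎

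It suffices to prove Theorems 3.1 and 3.2 under each $\mathbb P_{\vartheta,x}$ and then to integrate over $x$. By the choice of $\psi_j$, the functions $D_t$ and $\Omega_t$ are bounded and Lipschitz on $\Theta$, uniformly in $t$. Put $\zeta_t=\sqrt n\,(\hat b_t-b_t(\vartheta))$. Since $\sum_{i\le j}(1+|x|)^{2j}/(i!j!)<\infty$, inequality (2.2) gives

$$\mathbb E_{\vartheta,x}|\zeta_t|^2\le C_x,\qquad\big|\mathbb E_{\vartheta,x}\zeta_t\zeta_t^\top-(\langle\psi_i,\psi_j\rangle_\vartheta)_{i,j\le r}\big|\le C_xn^{-1/2}.\tag{5.4}$$

*Proof of Theorem 3.1.* Consider the $\ell^2$-valued sums $Z_n=\sum_{s<n}(\psi_j(s)-M_\vartheta(\psi_j))_{j\ge1}$. By (2.2), their summands are bounded in $L^2$, and $\mathbb E_{\vartheta,x}|Z_n|^2\le C_xn$. Both $|Z_{i^2}|$ and $\max_{i^2\le n<(i+1)^2}|Z_n-Z_{i^2}|$ thus have second moments $O(i^2)$. The Borel–Cantelli lemma gives $Z_n/n\to0$ almost surely. By the definition of $\bar\theta(t)$,

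$$|b_t(\bar\theta(t))-b_t(\vartheta)|\le2|\hat b_t-b_t(\vartheta)|\longrightarrow0.\tag{5.5}$$

Every limit point of $\bar\theta(t)$ therefore has the same moments as $\vartheta$, and equals $\vartheta$ by Assumption C. Finally, $|\hat\theta(t)-\bar\theta(t)|\le t^{-1/4}$. ∎

*Proof of Theorem 3.2.* Finitely many of the gradients $\nabla M_\vartheta(\psi_j)$ span $\mathbb R^k$. Hence there are $c_0>0$ and a ball around $\vartheta$ on which, for large $t$,

$$|b_t(\theta)-b_t(\vartheta)|\ge c_0|\theta-\vartheta|,\qquad G_t(\theta)\ge c_0\,\mathrm{Id}.$$

By (5.4) and (5.5), $\bar\theta(t)-\vartheta=O_P(t^{-1/2})$.

Let $A_t=G_t^{-1}D_t^\top\Omega_t^{-1}$. On the ball, $|A_t|\le C\varepsilon_t^{-1}$. The Lipschitz constants of $G_t^{-1}$ and $A_t$ are at most $C\varepsilon_t^{-2}$ and $C\varepsilon_t^{-3}$, respectively. In particular, part 3 will follow from part 1.

The correction in Definition 2.2 is $O_P(t^{-3/8})$, so it is retained with probability tending to one. Using $A_tD_t=\mathrm{Id}$ and expanding $b_t$ at $\bar\theta(t)$, we get

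$$\sqrt n\,(\hat\theta(t)-\vartheta)=A_t(\bar\theta(t))\zeta_t+O_P(t^{-3/8})=A_t(\vartheta)\zeta_t+O_P(t^{-1/8}).\tag{5.6}$$

Fix $c$, and let $v(c)$ be the infimum in (3.1). The vector $a_t=A_t(\vartheta)^\top c$ minimises $a^\top\Omega_t(\vartheta)a$ subject to $D_t(\vartheta)^\top a=c$. The minimum equals $c^\top G_t(\vartheta)^{-1}c$. Put $f_t=\sum_ja_{t,j}\psi_j$.

Let $f$ be any competitor in (3.1). Up to a constant, $f=\sum_ja_j\psi_j$ for a finitely supported vector $a$. For large $t$,

$$v(c)\le\|f_t\|_\vartheta^2\le c^\top G_t(\vartheta)^{-1}c\le\|f\|_\vartheta^2+\varepsilon_t|a|^2.$$

Both middle terms therefore tend to $v(c)$, which proves part 1.

Since $(f_t+f)/2$ is also a competitor, the parallelogram law gives

$$\limsup_t\|f_t-f\|_\vartheta^2\le2\big(\|f\|_\vartheta^2-v(c)\big).$$

By (5.4), the second moment of $a_t^\top\zeta_t-\xi_n(f)$ differs from $\|f_t-f\|_\vartheta^2$ by $O(\varepsilon_t^{-2}n^{-1/2})=o(1)$. Together with (5.6), this shows for every $\eta>0$ that

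$$\limsup_t\mathbb P_{\vartheta,x}\big(|\sqrt t\,c^\top(\hat\theta(t)-\vartheta)-\xi_n(f)|>\eta\big)\le8\eta^{-2}\big(\|f\|_\vartheta^2-v(c)\big).\tag{5.7}$$

Now let $\|f\|_\vartheta^2\downarrow v(c)$. Lemma 5.1 and the Cramér–Wold device yield part 2. ∎

By Fatou's lemma, (5.7) holds for every initial law.

*Proof of Proposition 3.3.* Assumption B follows from [18, Assumption B(1) and Proposition 2.12]. The identifiability assumption of [18] states that different parameters give different Gaussian predictors or prediction variances for the observations. These are determined by the mean and autocovariances of $Y$, so Assumption C holds.

The steady-state Kálmán predictor is $\sum_{u\ge0}(F^\theta)^u(a^\theta+K^\theta Y(-1-u))$. Its coefficients are $C^2$ in $\theta$, and $F^\theta$ has spectral radius below one [18, Lemma 3.7 and its proof]. The stationary quasi-score therefore has the form $\sum_i\alpha_i(\theta)\chi_i$. Here $\chi_i$ runs through the monomials of degree at most two in $Y(0),Y(-1),\dots$, and

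$$|\alpha_i|+|\nabla\alpha_i|\le C\gamma^{\ell_i},$$

where $\ell_i$ is the largest lag in $\chi_i$. By [18, Theorem 3.11], $U_\vartheta$ is the long-run covariance of this quasi-score, and $W(\vartheta)=\sum_i\nabla\alpha_i(\vartheta)M_\vartheta(\chi_i)$.

For interior $\theta$ we have $\sum_i\alpha_i(\theta)M_\theta(\chi_i)=0$, because this is the mean of the true score in the Gaussian model with the same first two moments. The $M_\theta(\chi_i)$ and their gradients are uniformly bounded, so we may differentiate termwise:

$$\sum_i\alpha_i(\vartheta)\nabla M_\vartheta(\chi_i)^\top=-W(\vartheta).$$

The stationary autocovariance of $\chi_i$ at lag $s$ is at most $C\min(1,\gamma^{s-\ell_i})$ in absolute value. Indeed, conditioning $\chi_i$ on the first state of its window gives a quadratic polynomial with coefficients bounded uniformly in $i$, to which (5.1) applies. Hence $\sup_n\|\xi_n(\chi_i)\|_2\le C\sqrt{1+\ell_i}$.

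Truncate the quasi-score at lag $L$ and shift time. This gives a vector of test polynomials. As $L\to\infty$, the Jacobian $B_L$ of its mean tends to $-W(\vartheta)$, and its long-run covariance $U_L$ tends to $U_\vartheta$. Thus $\vartheta$ is non-degenerate, and (3.1) gives $V_\vartheta^*\le B_L^{-1}U_LB_L^{-\top}\to V_\vartheta$. ∎

### 5.3 Proofs for Section 3.2

We work under the stationary law $\mathbb P$ unless stated otherwise. By (2.3), the chain is strongly mixing at a geometric rate, so every power of the shift is ergodic.

The measure $\mathbb P_\vartheta$ has a density with respect to $\mathbb P$ which depends only on $X(0)$. Approximations in probability therefore carry over to $\mathbb P_\vartheta$. So do the martingale central limit theorems used below, because they hold stably [14, Theorem 3.2].

Fix $h_t\to h$, put $\theta_t=\vartheta+h_t/\sqrt t$, and define

$$S_t=\sum_{s=1}^th^\top z(X(s-1),X(s)),\qquad J=\mathbb ES_1^2,\qquad\Lambda_t=\prod_{s=1}^t\frac{q_{\theta_t}}{q_\vartheta}(X(s-1),X(s)).$$

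#### 5.3.1 The completely observed chain

The following lemma is classical; see Roussas [25].

**Lemma 5.2.** *The process $S$ is a martingale, $S_t/\sqrt t\to\mathcal N(0,J)$ in law, and the variables $S_t^2/t$ are uniformly integrable. Moreover, $\log\Lambda_t=S_t/\sqrt t-J/2+o_{\mathbb P}(1)$.*

*Proof.* Write the $s$th factor of $\Lambda_t$ as $(1+w_s)^2$. By Assumption D(2),

$$\|2\sqrt t\,w_s-(S_s-S_{s-1})\|_2\to0,$$

uniformly in $s$ by stationarity. Each factor has conditional mean one, so $2\mathbb E[w_s|\mathscr F_{s-1}]=-\mathbb E[w_s^2|\mathscr F_{s-1}]$. Multiplying by $\sqrt t$ and letting $t\to\infty$ shows that $S$ is a martingale. Its increments are stationary and ergodic, so the central limit theorem applies. Since $\mathbb ES_t^2/t=J$, uniform integrability follows.

By the ergodic theorem, both $\sum_sw_s^2$ and $\sum_s\mathbb E[w_s^2|\mathscr F_{s-1}]$ tend to $J/4$ in probability. Also $\max_s|w_s|\to0$ in probability, and

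$$2\sum_s\big(w_s-\mathbb E[w_s|\mathscr F_{s-1}]\big)-S_t/\sqrt t\to0\quad\text{in }L^2.$$

Expanding $2\sum_s\log(1+w_s)$ to second order proves the last claim. ∎

#### 5.3.2 Revealing the ends of a block

Set

$$\bar S_L=\mathbb E[S_L\mid\mathscr Y_L],\qquad T_L=\mathbb E[S_L\mid\mathscr Y_L,X(0),X(L)].$$

The key step is that the two hidden end states contribute a vanishing amount of information per observation.

**Lemma 5.3.** *We have $\|T_L-\bar S_L\|_2=o(\sqrt L)$ as $L\to\infty$.*

*Proof.* Write $P_\vartheta(x,dx')=q(x,x')\mu(dx')$, choosing a version with $0<q<\infty$ everywhere. Disintegrate $\mu=\int\mu_y\,\mu^Y(dy)$, where $\mu_y$ is the law of $X(0)$ given $Y(0)=y$.

Let $X$ and $X'$ be conditionally independent copies of $(X(0),\dots,X(L))$ given $\mathscr Y_L$. Primes denote quantities computed from $X'$. For $1\le s\le L$, put

$$\alpha_s=q(X(s-1),X(s))\,q(X'(s-1),X'(s)),$$
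$$\beta_s=q(X(s-1),X'(s))\,q(X'(s-1),X(s)).$$

Given both paths, mark each $s$ independently with probability $\min(1,\beta_s/\alpha_s)$. For an integer $a$ with $L>2a+1$, let $B$ be the event that both $\{1,\dots,a\}$ and $\{L-a,\dots,L-1\}$ contain a mark.

*Step 1: $\mathbb P(B^c)\to0$ as $a\to\infty$, uniformly in $L$.* Let $1\le s<L$. Given $X$ and $(X'(u))_{u\ne s}$, the variable $X'(s)$ has a density $\kappa_s$ with respect to $\mu_{Y(s)}$. This density is proportional to $x\mapsto q(X'(s-1),x)\,q(x,X'(s+1))$. Hence, for $K,\eta>0$,

$$\mathbb P\big(q(X(s-1),X'(s))<\eta\big)\le\mathbb P\big(\kappa_s(X'(s))>K\big)+K\,\mathbb E\,\mu_{Y(s)}\{x:q(X(s-1),x)<\eta\}.$$

The first term on the right involves only three consecutive states of $X'$. The second involves only two consecutive states of $X$. By stationarity, neither depends on $s$ or $L$. Letting first $\eta\to0$ and then $K\to\infty$, we see that the left side tends to zero uniformly in $s$ and $L$.

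By symmetry the same holds for the other factor of $\beta_s$. Each factor of $\alpha_s$ has a fixed law. Therefore

$$e(\eta):=\sup_{L}\sup_{1\le s<L}\mathbb P(\beta_s<\eta\alpha_s)\to0\qquad(\eta\to0).$$

Among $a$ given indices, more than half satisfy $\beta_s<\eta\alpha_s$ with probability at most $2e(\eta)$, by Markov's inequality. Thus $\mathbb P(B^c)\le4e(\eta)+2(1-\eta)^{a/2}$ for $0<\eta<1$, which proves the claim.

*Step 2: a symmetry.* Let $\mathcal M$ be the set of marks. Take as reference measure $\prod_s\mu^Y(dy_s)\mu_{y_s}(dx_s)\mu_{y_s}(dx'_s)$ times counting measure. The law of $(Y,X,X',\mathcal M)$ then has density

$$Z(y)^{-1}\prod_{s\in\mathcal M}\min(\alpha_s,\beta_s)\prod_{s\notin\mathcal M}(\alpha_s-\beta_s)^+,$$

where $Z(y)$ is a normalising factor depending only on the observations.

On $B$, let $i$ and $j$ be the first and last marks. Exchange $X(u)$ and $X'(u)$ for $i\le u<j$. This involution preserves the reference measure. It exchanges $\alpha_s$ and $\beta_s$ for $s\in\{i,j\}$ and leaves both unchanged for all other $s$. It therefore preserves the law on $B$.

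The exchange does not affect times $0$ and $L$, so it fixes $T_L$ and $T_L'$. It interchanges $S^\circ=S_{L-a-1}-S_a$ and $S^{\circ\prime}$. Hence

$$\mathbb E\big[(T_L-T_L')(S^\circ-S^{\circ\prime})\mathbf 1_B\big]=0.\tag{5.8}$$

*Step 3: conclusion.* Conditional independence gives

$$\mathbb E[(T_L-T_L')(S_L-S_L')]=\|T_L-T_L'\|_2^2=2\|T_L-\bar S_L\|_2^2.$$

Subtract (5.8) and apply Cauchy–Schwarz. Since $\|S_L-S^\circ\|_2^2=(2a+1)J$, we obtain

$$\|T_L-\bar S_L\|_2\le\sqrt2\Big(\sqrt{(2a+1)J}+\|S^\circ\mathbf 1_{B^c}\|_2\Big).$$

The variables $(S^\circ)^2/L$ are uniformly integrable by Lemma 5.2. Divide by $\sqrt L$, let $L\to\infty$, and then let $a\to\infty$ using Step 1. ∎

#### 5.3.3 Approximation by blocks of observations

For a function of the block $[0,L]$, a superscript $j$ denotes its shift to $[jL,(j+1)L]$.

**Lemma 5.4.** *Let $\delta>0$. For every sufficiently large $L$ there is a bounded, centred, $\mathscr Y_L$-measurable variable $\Phi$ such that, for all $N$,*

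$$\Big\|\sum_{j<N}(T_L^j-\Phi^j)\Big\|_2\le\delta\sqrt{NL}.$$

*Proof.* Put $\eta=\delta/5$. Let $\Phi$ be $\bar S_L$ truncated at $\pm K\sqrt L$ and then centred. The variables $\bar S_L^2/L$ are uniformly integrable, so we can fix $K$ such that $\|\bar S_L-\Phi\|_2\le\eta\sqrt L$ for all $L$. By Lemma 5.3, $\|T_L-\Phi\|_2\le2\eta\sqrt L$ for large $L$.

Define $w(X(0))=\mathbb E[T_L-\Phi\mid X(0)]$. This variable is centred and has $L^2$-norm at most $2\eta\sqrt L$. Since $\mathbb E[T_L|X(0)]=0$, we also have $|w|\le2K\sqrt L$.

The variables $T_L^j-\Phi^j-w(X(jL))$ are martingale differences. Their sum has norm at most $2\eta\sqrt{NL}$. By (2.3),

$$\Big\|\sum_{j<N}w(X(jL))\Big\|_2^2\le NL\Big(4\eta^2+CK^2\sum_{j\ge1}\gamma^{jL}\Big)\le9\eta^2NL$$

for large $L$. The triangle inequality completes the proof. ∎

*Proof of Theorem 3.4.* Take $\delta,L,\Phi$ as in Lemma 5.4, and let $N=\lfloor t/L\rfloor$. Let $\mathscr G$ be generated by $\mathscr Y_t$ and the states $X(jL)$, $0\le j\le N$. By the Markov property, the blocks are conditionally independent given $\mathscr G$, and $\mathbb E[S_L^j|\mathscr G]=T_L^j$.

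*Step 1: the score.* The sum $\sum_j\Phi^j$ is $\mathscr Y_t$-measurable, and fewer than $2L$ increments of $S_t$ lie outside the blocks. Conditioning on $\mathscr Y_t$ thus gives

$$\Big\|\bar S_t-\sum_j\Phi^j\Big\|_2\le\delta\sqrt t+\sqrt{2LJ},\qquad\Big\|\bar S_t-\sum_jT_L^j\Big\|_2\le2\delta\sqrt t+\sqrt{2LJ}.\tag{5.9}$$

The $T_L^j$ are stationary ergodic martingale differences. With $J_L=\mathbb ET_L^2/L$, it follows for all large $L$ that

$$\limsup_t\big|\,\|\bar S_t\|_2/\sqrt t-\sqrt{J_L}\,\big|\le2\delta .$$

Since $\delta$ is arbitrary, $I_h=\lim_t\mathbb E\bar S_t^2/t$ exists, and $J_L\to I_h\le J$. Moreover, $t^{-1/2}\sum_jT_L^j\to\mathcal N(0,J_L)$ in law. By (5.9), $h^\top\Delta_t=\bar S_t/\sqrt t\to\mathcal N(0,I_h)$ under both $\mathbb P$ and $\mathbb P_\vartheta$. Polarisation and the Cramér–Wold device give the first two assertions, with $I_h=h^\top I(\vartheta)h$.

*Step 2: a conditional central limit theorem.* Given $\mathscr G$, the variables $R^j=S_L^j-T_L^j$ are independent and centred. The ergodic theorem gives $t^{-1}\sum_j\mathbb E[(R^j)^2|\mathscr G]\to J-J_L$. The conditional Lindeberg sums tend to zero in $L^1$, because the $R^j$ are identically distributed and square integrable. Hence the conditional law of $t^{-1/2}\sum_jR^j$ converges in probability to $\mathcal N(0,J-J_L)$, in the bounded Lipschitz metric.

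Let $F$ be bounded and Lipschitz, and put $\bar F(x)=\int F(x+u)\,\mathcal N(0,J-I_h)(du)$. By (5.9),

$$\limsup_t\mathbb E\big|\mathbb E[F(S_t/\sqrt t)\mid\mathscr G]-\bar F(h^\top\Delta_t)\big|\le\operatorname{Lip}(F)\big(2\delta+|J_L-I_h|^{1/2}\big).$$

The density $d\mathbb P_\vartheta/d\mathbb P$ is $\mathscr G$-measurable, so the inner conditional expectation is the same under $\mathbb P_\vartheta$. Uniformly bounded variables that are small in $L^1(\mathbb P)$ are small in $L^1(\mathbb P_\vartheta)$. Conditioning on $\mathscr Y_t$, and then letting $L\to\infty$ and $\delta\to0$, yields

$$\mathbb E_\vartheta[F(S_t/\sqrt t)\mid\mathscr Y_t]-\bar F(h^\top\Delta_t)\to0\quad\text{in }L^1(\mathbb P_\vartheta).\tag{5.10}$$

*Step 3: the likelihood ratio.* Take $F_K(x)=\min(e^{x-J/2},K)$. Lemma 5.2 and $\mathbb E_\vartheta\Lambda_t=1$ imply

$$\lim_{K\to\infty}\limsup_t\mathbb E_\vartheta|\Lambda_t-F_K(S_t/\sqrt t)|=0.$$

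As $K\to\infty$, the functions $\bar F_K(x)$ increase to $e^{x-I_h/2}$, locally uniformly. Since $\Delta_t$ is tight, (5.10) gives

$$\mathbb E_\vartheta[\Lambda_t\mid\mathscr Y_t]=\exp\big(h^\top\Delta_t-I_h/2\big)+o_{\mathbb P_\vartheta}(1).$$

The left side is the observed likelihood ratio when both chains start from $\nu_\vartheta$. Starting the alternative from $\nu_{\theta_t}$ changes it by $o(1)$ in $L^1(\mathbb P_\vartheta)$, by Assumption D(3). Tightness of $\Delta_t$ allows us to take logarithms. ∎

### 5.4 Proofs for Section 3.3

We keep $n=t-r_t$, so that $\xi_n(f)$ is $\mathscr Y_t$-measurable for large $t$. Integrating (2.2) against $\mu$ gives $\mathbb E[\xi_n(f)\xi_n(f')]\to\langle f,f'\rangle_\vartheta$.

**Lemma 5.5.** *For every test polynomial $f$, we have $\mathbb E[\xi_n(f)\Delta_t]\to\nabla M_\vartheta(f)$.*

*Proof.* By (5.2), the pair $(\xi_n(f),S_t/\sqrt t)$ is, up to $o(1)$ in $L^2$, a normalised sum of stationary ergodic martingale differences. It is therefore asymptotically normal, with covariance

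$$\tau=\lim_t\mathbb E[\xi_n(f)S_t]/\sqrt t=\lim_t\mathbb E[\xi_n(f)\,h^\top\Delta_t].$$

By Lemma 5.2 and Le Cam's third lemma, $\xi_n(f)\to\mathcal N(\tau,\|f\|_\vartheta^2)$ under the measures $\Lambda_t\cdot\mathbb P$. Up to time $t$, these describe the chain with kernel $P_{\theta_t}$ and initial law $\mu$. Now

$$\xi_n(f)=\xi_n^{\theta_t}(f)+\sqrt n\,\big(M_{\theta_t}(f)-M_\vartheta(f)\big).$$

By (2.2), under these measures $\xi_n(f)$ is bounded in $L^2$ and its mean tends to $h^\top\nabla M_\vartheta(f)$. This limit must equal $\tau$. ∎

**Lemma 5.6.** *Under the conditions of Theorem 3.6(2), for every $h$ and $\delta>0$ there is a test polynomial $f$ with $\limsup_t\|h^\top\Delta_t-\xi_n(f)\|_2\le2\delta$.*

*Proof.* Take $L$ and $\Phi$ from Lemma 5.4, and write $\Phi(s)$ for the shift of $\Phi$ by $s$. The first inequality in (5.9) holds, with the same proof, if the blocks start at any offset $0,\dots,L-1$. Averaging over the offsets gives

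$$\limsup_t\Big\|h^\top\Delta_t-\frac1{\sqrt t}\sum_{s=0}^{t-L}\frac{\Phi(s)}L\Big\|_2\le\delta.$$

Davydov's inequality [7] bounds a covariance by $C\alpha^{1/2}$ times the product of the $L^4$-norms, where $\alpha$ is the strong mixing coefficient. By (2.3), every centred function $e$ of $Y(0),\dots,Y(L)$ therefore satisfies

$$\Big\|\sum_{s<N}e(s)\Big\|_2\le C_L\sqrt N\,\|e\|_4.$$

The vector $(Y(0),\dots,Y(L))$ has an exponential moment by Hölder's inequality. Lemma A.1 provides a centred polynomial $f$ with $C_L\|\Phi/L-f\|_4\le\delta$. Dropping the last $o(t)$ summands changes the normalised sum by $o(1)$ in $L^2$. This proves the claim. ∎

*Proof of Theorem 3.6.* Write $I=I(\vartheta)$. If $\nabla M_\vartheta(f)=c$, then Lemma 5.5 and Cauchy–Schwarz give

$$(h^\top c)^2\le(h^\top Ih)\,\|f\|_\vartheta^2.$$

For non-degenerate $\vartheta$, every $c$ occurs. The choice $c=h$ shows that $I$ is invertible. The choice $h=I^{-1}c$ gives $\|f\|_\vartheta^2\ge c^\top I^{-1}c$. By (3.1), this proves part 1.

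For part 2, suppose that $I$ is invertible. Apply Lemma 5.6 to each coordinate of $\Delta_t$, obtaining $f_1,\dots,f_k$. Their Gram matrix $\Sigma_\delta=(\langle f_i,f_j\rangle_\vartheta)$ equals $I+O(\delta)$. By Lemma 5.5, so does the Jacobian $B_\delta$ of their means. Thus $\vartheta$ is non-degenerate, and

$$V_\vartheta^*\le B_\delta^{-1}\Sigma_\delta B_\delta^{-\top}\to I^{-1}\qquad(\delta\to0).$$

Hence $V_\vartheta^*=I^{-1}$.

Finally, for any $f$ with $\nabla M_\vartheta(f)=c$, Lemma 5.5 gives

$$\lim_t\|\xi_n(f)-c^\top I^{-1}\Delta_t\|_2^2=\|f\|_\vartheta^2-c^\top V_\vartheta^*c.$$

We can choose $f$ so that both this quantity and the right side of (5.7) are arbitrarily small. The stated expansion follows under $\mathbb P$, and hence under $\mathbb P_\vartheta$. Regularity follows from Theorem 3.4 and Le Cam's third lemma. ∎

### 5.5 Proofs for Section 4

*Proof of Proposition 4.1. Step 1: moments.* The variance and the log-price form an affine, and hence Feller, polynomial diffusion. Its moment formula [6] gives Assumption A with $p=\infty$. For a polynomial $f$, the function $P_\theta f$ is a polynomial in $v$ alone. On such polynomials the generator is triangular, with eigenvalues $0,-\kappa,-2\kappa,\dots$. This gives Assumption B.

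Consider the stationary model, and put $R(t)=\int_0^t\sqrt v\,dW^{(1)}$ and $\beta=(1-e^{-\kappa})/\kappa$. Itô's formula yields

$$\tfrac d{dt}\mathbb E[Rv]=-\kappa\mathbb E[Rv]+\rho\sigma m,$$
$$\tfrac d{dt}\mathbb E[R^2(v-m)]=-\kappa\mathbb E[R^2(v-m)]+\tfrac{m\sigma^2}{2\kappa}+2\rho\sigma\mathbb E[Rv].$$

Also $\mathbb E[Y(1+j)^2|\mathscr F_1]=m+\beta e^{-\kappa(j-1)}(v(1)-m)$ for $j\ge1$. It follows that

$$\mathbb EY(1)^2=m,\qquad\operatorname{Cov}(Y(1),Y(2)^2)=\rho\sigma m\beta^2,$$

$$\operatorname{Cov}(Y(1)^2,Y(1+j)^2)=\frac{m\beta e^{-\kappa(j-1)}}\kappa\Big(\frac{\sigma^2\beta}2+2\rho^2\sigma^2(\beta-e^{-\kappa})\Big)>0.$$

Using $j=1,2$, we recover $m$, $\kappa$, $\rho\sigma$ and $\sigma$ in turn as smooth functions of these moments. This proves Assumption C and non-degeneracy.

The stationary law of $v$ is a gamma law with shape $\alpha=2\kappa m/\sigma^2$ and rate $2\kappa/\sigma^2$. Cauchy–Schwarz, the exponential supermartingale of $R$, and Jensen's inequality give

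$$\mathbb Ee^{\pm\eta Y(1)}\le\big(\mathbb Ee^{2\eta^2v(0)}\big)^{1/2}<\infty$$

for small $\eta$.

*Step 2: the transition density.* At an interior parameter we have $|\rho|<1$. Given the variance path from $v(0)=v$ to $v(1)=v'$, the return is Gaussian. Its mean is $\frac\rho\sigma(v'-v-\kappa m+\kappa\int_0^1v(s)\,ds)$, and its variance is $(1-\rho^2)\int_0^1v(s)\,ds>0$. Since $v(1)$ has a positive density on $(0,\infty)$, Assumption D(1) holds with Lebesgue measure.

Put

$$\omega^2=\kappa^2+\sigma^2(1-\rho^2)u^2-2\mathrm i\kappa\rho\sigma u,\qquad c_\omega=\frac\omega{\sigma^2\sinh(\omega/2)},\qquad d_\omega=c_\omega\cosh(\omega/2),$$

with $\operatorname{Re}\omega>0$. The formula of Pitman and Yor [21] for the Laplace transform of the integrated variance (see also [2]) gives the Fourier transform of $q_\theta$ in the return variable:

$$\hat q_\theta(v,v',u)=\exp\Big[\Big(\frac{\mathrm iu\rho}\sigma-\frac\kappa{\sigma^2}\Big)(v'-v-\kappa m)\Big]\,c_\omega^\alpha\,v'^{\,\alpha-1}e^{-(v+v')d_\omega}\sum_{j\ge0}\frac{(c_\omega^2vv')^j}{j!\,\Gamma(\alpha+j)}.$$

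The power $c_\omega^\alpha$ is defined by $\log c_\omega=\log(2\omega/\sigma^2)-\omega/2-\log(1-e^{-\omega})$.

*Step 3: bounds on derivatives.* Let $\eta>0$ be small, and let $(\theta_0,u_0)$ be real with $|\theta_0-\vartheta|\le\eta$. Consider complex $(\theta,u)$ within distance $\eta/(1+|u_0|)$ of $(\theta_0,u_0)$. Below, the constants $C$ and $c_1>0$ do not depend on $\eta$.

On this neighbourhood, $\omega_0=(\operatorname{Re}\omega^2)^{1/2}$ satisfies

$$C^{-1}(1+|u_0|)\le\omega_0\le\operatorname{Re}\omega\le|\omega|\le C(1+|u_0|).$$

Thus $\hat q$ is holomorphic there, $c_\omega$ is bounded, and $|c_\omega^\alpha|\le Ce^{-c_1|u_0|}$. The expansions

$$\frac{\sinh(\omega/2)}{\omega/2}=\prod_{j\ge1}\Big(1+\frac{\omega^2}{4\pi^2j^2}\Big),\qquad\omega\coth\frac\omega2=2+\sum_{j\ge1}\frac{4\omega^2}{\omega^2+4\pi^2j^2}$$

show that

$$|\sigma^2c_\omega|\le\frac{\omega_0}{\sinh(\omega_0/2)}\le\omega_0\coth\frac{\omega_0}2\le\operatorname{Re}(\sigma^2d_\omega).$$

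Allowing for the complex perturbation of $\sigma$, we get $|c_\omega|\le\operatorname{Re}d_\omega+C\eta$.

Since $1/|\Gamma(\alpha+j)|\le C(j+1)/j!$, the series is bounded in modulus by $C_\eta\exp((1+\eta)|c_\omega|(v+v'))$. The imaginary parts of $u\rho/\sigma$ and $u\rho\kappa m/\sigma$ are $O(\eta)$. Marking values at $\vartheta$ with a star, we conclude that $|\hat q_\theta|\le C_\eta e^{-c_1|u_0|}N_0(v,v')$, where

$$N_0(v,v')=v'^{\,\alpha_*-1}\big(v'^{\,C\eta}+v'^{\,-C\eta}\big)\exp\Big(\frac{\kappa_*}{\sigma_*^2}(v-v')+C\eta(v+v')\Big).$$

For small $\eta$, the function $N_0$ is integrable against $v^{\alpha_*-1}e^{-2\kappa_*v/\sigma_*^2}\,dv\,dv'$.

By Cauchy's estimates, taking up to two derivatives in $\theta$ and two in $u$ costs at most a factor $C_\eta(1+|u_0|)^4$. Fourier inversion with two integrations by parts shows that $q_\theta$ is $C^2$ in $\theta$ and that

$$q_\theta+|\nabla^2q_\theta|\le C_\eta\frac{N_0(v,v')}{1+y'^2}\qquad\text{for }|\theta-\vartheta|\le\eta,$$

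where $y'$ is the return. Lemma A.2 gives Assumption D(2). The transition density and the stationary gamma density are continuous in $\theta$, so Scheffé's lemma gives Assumption D(3) for both starts. Theorems 3.1 and 3.6 now apply. ∎

## Appendix A. Tools

The first lemma is classical. The second rests on an inequality of Glaeser [12].

**Lemma A.1.** *If a probability measure $\pi$ on $\mathbb R^N$ has an exponential moment, the polynomials are dense in $L^4(\pi)$.*

*Proof.* Let $g\in L^{4/3}(\pi)$ annihilate all polynomials. By Hölder's inequality, $g\,d\pi$ has an exponential moment. Its Fourier transform is therefore analytic in a tube around $\mathbb R^N$. All its derivatives vanish at zero, so $g=0$. The claim follows from the Hahn–Banach theorem. ∎

**Lemma A.2.** *Let Assumption D(1) hold. Suppose that, for almost every $(x,x')$, the function $\theta\mapsto q_\theta(x,x')\ge0$ is $C^2$ on a ball of radius $2\eta$ around $\vartheta$. Suppose also that $q_\theta+|\nabla^2q_\theta|\le N$ on this ball for some $N\in L^1(\mu\otimes\lambda)$. Then Assumption D(2) holds with $z=\nabla q_\vartheta/q_\vartheta$.*

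*Proof.* For $|\theta-\vartheta|<\eta$ and $|u|\le\eta$, Taylor's formula gives

$$0\le q_\theta+u^\top\nabla q_\theta+N|u|^2/2.$$

Choose $u$ of length $\eta\sqrt{q_\theta/N}$ in the direction of $-\nabla q_\theta$. This yields $|\nabla q_\theta|\le C\sqrt{q_\theta N}$. The bound also holds where $q_\theta=0$, since the gradient vanishes there. Hence $\theta\mapsto\sqrt{q_\theta}$ is Lipschitz with constant $C\sqrt N\in L^2(\mu\otimes\lambda)$. It is differentiable at $\vartheta$ wherever $q_\vartheta>0$, that is, almost everywhere. Dominated convergence completes the proof. ∎
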